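\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\fg{\mathfrak{g}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Coker{\operatorname{Coker}}
\newcommand\SO{\operatorname{SO}}
\newcommand\SU{\operatorname{SU}}

\begin{document}

\title[A short proof of the Yang-Mills energy gap]{Energy gap for Yang-Mills connections over four-manifolds with good Riemannian metrics: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Feehan's theorem that a Yang-Mills connection with $L^2$-small self-dual curvature, over a closed four-manifold with a good Riemannian metric, is anti-self-dual. The original proof establishes a uniform spectral gap for $d_A^+d_A^{+,*}$ in the presence of bubbling. We instead solve one linear equation at an Uhlenbeck limit and use the solution as a test form in the Yang-Mills equation.
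\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Introduction}

Feehan \cite[Theorem 1]{Feehan} proved that the minimal Yang-Mills energy over a closed four-manifold is isolated among the critical values, provided the anti-self-dual connections are unobstructed. In this article we derive his theorem from the classical compactness theorem of Uhlenbeck and two integrations by parts. We first fix notation and recall the earlier results, then state the theorem and explain what makes the proof short.

\subsection{The Yang-Mills energy and its absolute minima}
\label{subsec:Energy}

Throughout, $X$ is a closed, connected, oriented, smooth four-manifold with a smooth Riemannian metric $g$, and $G$ is a compact, simple (in particular, connected) Lie group. Its Lie algebra $\fg$ carries the inner product given by minus the Killing form. We write $\|\cdot\|_p$ for the $L^p(X,g)$ norm and $(\cdot,\cdot)$ for the $L^2$ inner product.

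A connection $A$ on a principal $G$-bundle $P$ over $X$ is \emph{Yang-Mills} if $d_A^*F_A=0$, which is the Euler-Lagrange equation for the energy $\frac12\|F_A\|_2^2$. Let $F_A^\pm=\frac12(1\pm *)F_A$, and let
\[
d_A^+=\tfrac12(1+*)d_A:\Omega^1(X;\ad P)\to\Omega^+(X;\ad P).
\]
The adjoint $d_A^{+,*}$ is the restriction of $d_A^*$ to self-dual forms. The connection is \emph{anti-self-dual} if $F_A^+=0$, and it then minimizes the energy on $P$. Yang-Mills connections need not be minimizers, even over $S^4$ \cite{SSU}.

\subsection{Earlier results on the energy gap}
\label{subsec:Earlier}

Bourguignon and Lawson \cite{BL} showed that a Yang-Mills connection over the round $S^4$ is anti-self-dual if $F_A^+$ is small in $L^\infty$. Min-Oo \cite{MinOo} and Parker \cite{Parker} obtained this conclusion from smallness in $L^2$, for every metric such that $\frac13R-2W^+$ is positive definite. Here $R$ is the scalar curvature and $W^+$ is the self-dual Weyl curvature. A sharp, conformally invariant version is due to Gursky, Kelleher, and Streets \cite{GKS}.

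Positivity forces $b^+(X)=0$, and Feehan \cite{Feehan} replaced it by the condition in Definition \ref{defn:Good} below. For arbitrary metrics, the existence of a gap is listed as an open question by Dayaprema and Waldron \cite[Section 1]{DW}, and we do not address that question.

\subsection{Main result}
\label{subsec:Main}

We denote by $\eta(P)\in H^2(X;\pi_1(G))$ the obstruction class of $P$ and by $\kappa(P)$ its Pontrjagin degree; see Section \ref{sec:Background}.

\begin{defn}[Good Riemannian metric]
\label{defn:Good}
(See \cite[Definition 1.3]{Feehan}.)
The metric $g$ is \emph{good} for a class $\eta\in H^2(X;\pi_1(G))$ if $\Coker d_B^+=0$ whenever $B$ is an anti-self-dual connection of class $W^{1,2}$ on a principal $G$-bundle $Q$ over $X$ with $\eta(Q)=\eta$ and $\kappa(Q)\geq0$.
\end{defn}

\begin{mainthm}[Feehan's $L^2$ energy gap for good Riemannian metrics]
\label{mainthm:Gap}
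Fix $X$ and $G$ as above. Let $P$ be a principal $G$-bundle over $X$, and suppose that $g$ is good for $\eta(P)$. Then there is a constant $\eps=\eps(g,\kappa(P))\in(0,1]$ such that every Yang-Mills connection $A$ of class $W^{2,2}$ on $P$ with
\[
\|F_A^+\|_2<\eps
\]
is anti-self-dual.
\end{mainthm}

\begin{rmk}[Generic Riemannian metrics]
\label{rmk:Generic}
Our proof uses the hypothesis $\Coker d_B^+=0$ only for smooth $B$ and for $0\leq\kappa(Q)\leq\kappa(P)$. For $G=\SU(2)$ or $\SO(3)$, and under topological conditions on $X$ and $P$, this is what the generic metrics theorems \cite[Chapter 3]{FU}, \cite[Section 4.3]{DK} provide. Feehan obtains \cite[Corollary 2]{Feehan} by combining them with Theorem \ref{mainthm:Gap}. That step does not depend on how the theorem is proved, and we do not repeat it.
\end{rmk}

\subsection{The method and its relation to earlier work}
\label{subsec:Method}

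The proof in \cite{Feehan} bounds the least eigenvalue of $d_A^+d_A^{+,*}$ from below, first over the compactified moduli space of anti-self-dual connections and then over all connections with small $\|F_A^+\|_2$. These bounds \cite[Theorems 3.7 and 3.8]{Feehan} are quoted from the monograph \cite{FeehanFlow}. They depend on the continuity of the eigenvalue under bubbling \cite[Proposition A.3]{Feehan}. That in turn uses $L^q$ estimates for eigenvectors with $q>4$, obtained from a Green kernel \cite[Lemmas A.1 and A.2]{Feehan}.

We use none of these results. Instead we compare two norms of $F_A^+$. For a Yang-Mills connection with $\|F_A^+\|_2$ small, the Weitzenb\"ock formula gives
\[
\|F_A^+\|_4\leq C\|F_A^+\|_2 .
\]
On the other hand, if Yang-Mills connections $A_n$ have an Uhlenbeck limit $B$ with $\Coker d_B^+=0$, then
\[
\|F_{A_n}^+\|_2\leq o(1)\,\|F_{A_n}^+\|_4 .
\]
To see this, we take a function $\chi$ that cuts off the bubble points, solve $d_B^+b=\chi F_{A_n}^+$, and test the Yang-Mills equation for $A_n$ against $\chi b$. Since $b$ is controlled in $L^4$, the errors $d\chi$ and $\chi(A_n-B)$ need to be small only in $L^2$. An ordinary cutoff function achieves this, and the bubbles themselves are never examined. We do not recover Feehan's eigenvalue bound, which also applies to connections that are not Yang-Mills.

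The ingredients have well-known sources. The first inequality is the computation of Min-Oo \cite{MinOo} and Parker \cite{Parker}; see also Taubes \cite[Lemma 5.2]{Taubes}. Passing to a limit to which goodness applies is Feehan's idea, and the invariance of $\eta$ in that limit is due to Sedlacek \cite{Sedlacek}. Moving a right inverse of $d_B^+$ to another bundle by means of a cutoff is standard in gluing theory \cite[Section 7.2]{DK}.

The closest recent work known to us is that of Waldron and Yin \cite{WY}. They use an unobstructed limit to bound $F_{A_n}^+$ away from the bubble points \cite[Theorem 1.5(b)]{WY}, and they test the Yang-Mills equation against elements of the kernel of $d_B^+$ \cite[Lemma 1.6]{WY}. Their aim is an obstruction to bubbles of opposite charge, and their analysis uses bubble trees and curvature expansions on necks. Our contribution is the observation that, for Theorem \ref{mainthm:Gap}, Lemma \ref{lem:Test} below removes the need for either spectral continuity or neck analysis.

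\subsection{Outline}
\label{subsec:Outline}

Section \ref{sec:Background} states the classical results that we quote. Section \ref{sec:Estimates} proves the two estimates, and Section \ref{sec:Proof} combines them.

\section{Principal $G$-bundles, the Chern-Weil formula, and Uhlenbeck's theorems}
\label{sec:Background}

A principal $G$-bundle $P$ over $X$ is determined up to isomorphism by two invariants \cite[Appendix]{Sedlacek}, \cite[Appendix]{Taubes}. One is the characteristic class $\eta(P)\in H^2(X;\pi_1(G))$. The other is the Pontrjagin degree $\kappa(P)$, which for any connection $A$ on $P$ satisfies the Chern-Weil formula
\begin{equation}
\label{eq:Chern-Weil}
\|F_A\|_2^2=4\pi^2r_\fg\,\kappa(P)+2\|F_A^+\|_2^2,
\end{equation}
where $r_\fg>0$ depends only on $\fg$.

The following theorem holds for every metric $g$.

\begin{thm}[Uhlenbeck's regularity and compactness theorems]
\label{thm:Uhlenbeck}
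Let $P$ be a principal $G$-bundle over $X$.
\begin{enumerate}
\item Every Yang-Mills connection of class $W^{2,2}$ on $P$ is gauge equivalent to a smooth one.
\item Let $A_n$ be smooth Yang-Mills connections on $P$ with $\sup_n\|F_{A_n}\|_2<\infty$. After passing to a subsequence, there are a finite set $\Sigma\subset X$, a principal $G$-bundle $Q$ over $X$, and a smooth connection $B$ on $Q$ with the following property. For each open set $U$ with $\bar U\subset X\setminus\Sigma$, there are bundle isomorphisms $u_n:Q|_U\to P|_U$, defined for large $n$, such that $u_n^*A_n\to B$ uniformly on $U$, together with all derivatives.
\end{enumerate}
\end{thm}

For (1), see \cite{UhlLp} or \cite[Theorem 9.4]{Wehrheim}, noting that $W^{2,2}\subset W^{1,4}$. In (2), the convergence away from $\Sigma$ comes from \cite{UhlLp,UhlRem}; see \cite{Nakajima}, or \cite[Theorem 1.3]{Waldron} applied to constant solutions of the flow. The extension of the limit across $\Sigma$ is the removable singularities theorem \cite{UhlRem}. We need it only for anti-self-dual limits, for which see also \cite[Theorem 4.4.12]{DK}.

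Lastly, for a smooth connection $A$ and $v\in\Omega^+(X;\ad P)$, we have the Weitzenb\"ock formula \cite[Equation (6.26)]{FU},
\begin{equation}
\label{eq:Weitzenbock}
2d_A^+d_A^*v=\nabla_A^*\nabla_Av+\left(\tfrac13R-2W^+\right)v+\{F_A^+,v\},
\end{equation}
where $\{\cdot,\cdot\}$ is a fixed pointwise bilinear map. Note that $F_A^-$ does not appear.

\section{Two estimates for the self-dual curvature of a Yang-Mills connection}
\label{sec:Estimates}

Since $d_A^*=-*d_A*$, the Bianchi identity gives $d_A^*(*F_A)=0$. Hence a Yang-Mills connection satisfies
\begin{equation}
\label{eq:Coclosed}
d_A^*F_A^+=0.
\end{equation}
Both of our estimates come from this equation.

\begin{lem}[An $L^4$ estimate for small self-dual curvature]
\label{lem:L4}
There are positive constants $\eps_0$ and $C$, depending only on $g$ and $G$, such that every smooth Yang-Mills connection $A$ with $\|F_A^+\|_2\leq\eps_0$ satisfies
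\[
\|F_A^+\|_4\leq C\|F_A^+\|_2.
\]
\end{lem}

\begin{proof}
Put $v=F_A^+$. By \eqref{eq:Coclosed}, the left side of \eqref{eq:Weitzenbock} vanishes. Pairing with $v$ gives
\[
\|\nabla_Av\|_2^2\leq c_1\|v\|_2^2+c_1\int_X|v|^3\leq c_1\|v\|_2^2+c_1\|v\|_2\|v\|_4^2 .
\]
The Sobolev inequality for the function $|v|$ and Kato's inequality $|d|v||\leq|\nabla_Av|$ give $\|v\|_4^2\leq c_2(\|\nabla_Av\|_2^2+\|v\|_2^2)$. Thus, with $c=c_2(c_1+1)$ depending only on $g$ and $G$,
\[
\|v\|_4^2\leq c\|v\|_2^2+c\|v\|_2\|v\|_4^2 .
\]
Take $\eps_0=1/(2c)$ and $C=\sqrt{2c}$.
\end{proof}

\begin{lem}[An $L^2$ estimate near an unobstructed connection]
\label{lem:Test}
Let $B$ be a smooth connection on a principal $G$-bundle $Q$ over $X$ with $\Coker d_B^+=0$. There is a constant $K=K(g,B)$ for which the following holds. If $A$ is a smooth Yang-Mills connection on a principal $G$-bundle $P$ over $X$, and $u:Q|_U\to P|_U$ is an isomorphism over an open set $U\subset X$, then
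\[
\|\chi F_A^+\|_2\leq K\bigl(\|d\chi\|_2+\|\chi(u^*A-B)\|_2\bigr)\|F_A^+\|_4
\quad\text{for all }\chi\in C_c^\infty(U).
\]
\end{lem}

\begin{proof}
The self-adjoint elliptic operator $d_B^+d_B^*$ on $\Omega^+(X;\ad Q)$ has kernel isomorphic to $\Coker d_B^+$, so it is invertible. Therefore $S=d_B^*(d_B^+d_B^*)^{-1}$ is a right inverse of $d_B^+$. It takes smooth forms to smooth forms and is bounded from $L^2$ to $W^{1,2}\subset L^4$.

Identify $P|_U$ with $Q|_U$ by $u$, and put $v=F_A^+$ and $a=A-B$ on $U$. Extended by zero, $\chi v$ lies in $\Omega^+(X;\ad Q)$. Let $b=S(\chi v)$, so that
\[
d_B^+b=\chi v,\qquad \|b\|_4\leq K_0\|\chi v\|_2,
\]
with $K_0=K_0(g,B)$. Extended by zero, $\chi b$ lies in $\Omega^1(X;\ad P)$. By \eqref{eq:Coclosed} and the self-duality of $v$,
\[
0=\bigl(v,d_A(\chi b)\bigr)
=\|\chi v\|_2^2+\bigl(v,\,d\chi\wedge b+\chi[a\wedge b]\bigr).
\]
H\"older's inequality with exponents $4$, $2$, $4$ gives, for a constant $c=c(G)$,
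\begin{align*}
\|\chi v\|_2^2
&\leq c\|v\|_4\bigl(\|d\chi\|_2+\|\chi a\|_2\bigr)\|b\|_4\\
&\leq cK_0\|v\|_4\bigl(\|d\chi\|_2+\|\chi a\|_2\bigr)\|\chi v\|_2 .
\end{align*}
The lemma follows with $K=cK_0$.
\end{proof}

\section{Good Riemannian metrics and the proof of the energy gap}
\label{sec:Proof}

\begin{proof}[Proof of Theorem \ref{mainthm:Gap}]
Since $\pi_1(G)$ is finite, so is $H^2(X;\pi_1(G))$, and only finitely many bundles have a given Pontrjagin degree. It therefore suffices to find $\eps$ for a fixed $P$. If there is none, then by Theorem \ref{thm:Uhlenbeck}(1) there are smooth Yang-Mills connections $A_n$ on $P$ such that
\[
v_n:=F_{A_n}^+\neq0\quad\text{and}\quad\|v_n\|_2\to0.
\]
Their energies are bounded by \eqref{eq:Chern-Weil}. Pass to a subsequence, with $\Sigma$, $Q$, and $B$ as in Theorem \ref{thm:Uhlenbeck}(2). For small $\rho>0$, let $N_\rho$ be the disjoint union of the closed balls of radius $\rho$ about the points of $\Sigma$, and put $U_\rho=X\setminus N_\rho$.

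We first check that goodness applies to $B$. Smooth convergence gives $F_B^+=0$ on $X\setminus\Sigma$, and hence on $X$. Letting $n\to\infty$ in \eqref{eq:Chern-Weil} and using Fatou's lemma, we find that
\[
0\leq 4\pi^2r_\fg\,\kappa(Q)=\|F_B\|_2^2\leq4\pi^2r_\fg\,\kappa(P).
\]
The bundles $P$ and $Q$ are isomorphic over $U_\rho$. Restriction from $X$ to $U_\rho$ is injective on $H^2(\,\cdot\,;\pi_1(G))$, because $H^2(X,U_\rho;\pi_1(G))=0$ by excision. Thus $\eta(Q)=\eta(P)$, and so $\Coker d_B^+=0$. Let $K$ be the constant of Lemma \ref{lem:Test} for $B$, and let $C$ be that of Lemma \ref{lem:L4}.

Choose a smooth function $\chi:X\to[0,1]$ with $\chi=0$ on $N_{2\rho}$, $\chi=1$ outside $N_{3\rho}$, and $|d\chi|\leq2/\rho$. (If $\Sigma$ is empty, then $\chi=1$.) Since $N_{3\rho}$ has volume $O(\rho^4)$, both $\|1-\chi\|_4$ and $\|d\chi\|_2$ are $O(\rho)$. Fix $\rho$ so small that
\[
\delta:=\|1-\chi\|_4+K\|d\chi\|_2\leq\frac1{2C}.
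\]
Let $u_n$ be the isomorphisms over $U_\rho$ given by Theorem \ref{thm:Uhlenbeck}(2). Then
\[
\delta_n:=K\|\chi(u_n^*A_n-B)\|_2\to0 .
\]
For large $n$, we apply H\"older's inequality and Lemma \ref{lem:Test}, followed by Lemma \ref{lem:L4}, to obtain
\[
\|v_n\|_2\leq\|(1-\chi)v_n\|_2+\|\chi v_n\|_2
\leq(\delta+\delta_n)\|v_n\|_4
\leq\left(\tfrac12+C\delta_n\right)\|v_n\|_2 .
\]
As soon as $C\delta_n<\frac12$, this forces $v_n=0$, a contradiction.
\end{proof}

\end{document}
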